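\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{\mathbb Z}
\def\La{\Lambda}
\def\de{\delta}
\def\ep{\varepsilon}
\def\lra{\leftrightarrow}
\def\one{\mathbf 1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of continuity for planar self-destructive percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In self-destructive percolation on the square lattice, one removes the infinite cluster from a site percolation configuration with parameter $p$, and then occupies each vacant site with probability $\de$. Let $\theta(p,\de)$ be the probability that the origin ends up in an infinite cluster. Van den Berg, Brouwer and V\'agv\"olgyi proved that $\theta(\cdot,\cdot)$ is continuous outside a segment of the line $p=p_c$.

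We give a short proof of their theorem. It quotes no RSW theorem for dependent percolation, and needs neither uniqueness of the infinite cluster in the final configuration nor monotonicity in the parameters. Only classical facts about ordinary percolation are taken from the literature.
\end{abstract}

\section{Introduction and outline of results}

\subsection{Background and motivation}

Self-destructive percolation was introduced by van den Berg and Brouwer \cite{BeB} in connection with forest fires. Fix $p,\de\in[0,1]$. Let $X_v,Y_v$, $v\in\Z^2$, be independent $\{0,1\}$-valued random variables with $P(X_v=1)=p$ and $P(Y_v=1)=\de$. We read $1$ as `occupied' and $0$ as `vacant'. Let $I$ be the set of sites whose $X$-occupied cluster is infinite. The final configuration is
\[
Z_v=\max\bigl(X_v\one_{\{v\notin I\}},\,Y_v\bigr),\qquad v\in\Z^2,
\]
and $\theta(p,\de)$ is the probability that the origin $O$ lies in an infinite $Z$-occupied cluster. We write $\theta(p)=P(O\in I)$ for the ordinary percolation function, and $p_c\in(0,1)$ for its critical value.

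For $p\le p_c$ nothing is removed, and $Z$ is ordinary percolation with parameter $p+(1-p)\de$. Thus $\theta(p_c,\de)>0$ whenever $\de>0$. On the other hand, Kiss, Manolescu and Sidoravicius \cite{KMS}, confirming a conjecture in \cite{BeB}, found a $\de>0$ such that $\theta(p,\de)=0$ for all $p>p_c$. So $\theta(\cdot,\cdot)$ jumps along part of the line $p=p_c$. Van den Berg, Brouwer and V\'agv\"olgyi \cite{BBV} had already shown that there is a $\de_0\in(0,1)$ such that it is continuous outside $\{p_c\}\times(0,\de_0)$. Their theorem is the subject of this note.

\subsection{Outline of results}

We prove the following, which gives the theorem of \cite{BBV} with any $\de_0\in(p_c,1)$.

\begin{thm}\label{main}
The function $\theta:[0,1]^2\to[0,1]$ is continuous at every point outside $\{p_c\}\times(0,p_c]$.
\end{thm}

The proof in \cite{BBV} has three main parts. The first is a strengthening of the RSW-type theorem of Bollob\'as and Riordan \cite{BoR}. The second is a recursion over scales, which shows that the set $\{\theta>0\}$ is open away from the critical line. The third deduces continuity, by a coupling with Poisson clocks and a separate treatment of four quadrants. The last two parts both use Burton--Keane uniqueness \cite{BuK} for $Z$. Today the first part can be replaced by the RSW theorems of Tassion \cite{Tas} or of K\"ohler-Schindler and Tassion \cite{KST}. Baldasso \cite{Bal} combines \cite{KST} with a recursion over scales to rule out critical percolation in a general class of monotone planar models. These results put the crossing estimates inside a larger theorem, and they leave the third part as it was.

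Our route is more direct. Section \ref{basic} contains two basic lemmas. In Section \ref{rsw} we show that $\theta(p,\de)>0$ forces a rectangle to be crossed the long way, with high probability, at some large scale. The choice of scale and the gluing pattern there are taken from Duminil-Copin, Sidoravicius and Tassion \cite{DST} and from \cite{Tas}. In \cite{DST}, paths leaving a small box are joined by appealing to uniqueness. We simply make the small boxes occupied, and then remove this conditioning by averaging over translates. (Fully occupied boxes are the `seeds' of \cite{BGN}. Averaging over such boxes is in the spirit of \cite{AKN}, and also occurs in \cite{WY}.)

In Section \ref{fsc} we apply a finite-size criterion to a finite-range configuration lying \emph{below} $Z$. This configuration appears in \cite{BBV} as a tool for estimating correlations; approximation from below is used for another model in \cite{DSS}. Because it lies below $Z$, a single Peierls estimate bounds the probability of a large finite $Z$-cluster, uniformly near the given parameters. This replaces both the second and the third part above, and the theorem follows in a few lines in Section \ref{final}.

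\section{Basic properties}\label{basic}

Intervals and rectangles are understood as sets of integer points. Let $\La_n=[-n,n]^2$ and $\partial\La_n=\La_n\setminus\La_{n-1}$. Paths make nearest-neighbour steps, while $*$-paths and $*$-circuits may also make diagonal steps. Unless another configuration is named, `occupied' and $\lra$ (`joined by an occupied path') refer to $Z$. Put
\[
\theta_n(p,\de)=P(O\lra\partial\La_n),
\]
so that $\theta_n(p,\de)\downarrow\theta(p,\de)$ as $n\to\infty$. Since $Z$ is a function of an i.i.d.\ field and this function commutes with the symmetries of $\Z^2$, the law of $Z$ is invariant under those symmetries and ergodic under translations.

We use the following classical facts.
\begin{itemize}
\item[(A)] Increasing functions of independent random variables are positively correlated \cite{Har}.
\item[(B)] The function $p\mapsto\theta(p)$ is continuous on $[0,1]$ \cite{Rus}.
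\item[(C)] For each $p\ne p_c$, the probability that the $X$-occupied cluster of $O$ is finite and meets $\partial\La_n$ decays exponentially in $n$ \cite{Rus,Kes}.
\item[(D)] A rectangle has no occupied horizontal crossing if and only if it has a vacant vertical $*$-crossing. Every finite occupied cluster is surrounded by a vacant $*$-circuit \cite{Kes}.
\end{itemize}

The next two lemmas are known, from \cite{BBV} and \cite{BeB} respectively. We include proofs.

\begin{lem}\label{cont}
For every cylinder event $A$, the probability $P(Z\in A)$ is continuous in $(p,\de)\in[0,1]^2$.
\end{lem}

\begin{proof}
Take $X_v=\one_{\{U_v\le p\}}$ and $Y_v=\one_{\{V_v\le\de\}}$, with all $U_v,V_v$ independent and uniform on $(0,1)$. Then $I$ increases with $p$. So the values of $Z_v$ at $(p,\de)$ and at $(p',\de')$ differ with probability at most $|p-p'|+|\de-\de'|+|\theta(p)-\theta(p')|$. Now use (B).
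\end{proof}

\begin{lem}\label{fkg}
If $A$ and $B$ are decreasing cylinder events, then $P(Z\in A\cap B)\ge P(Z\in A)P(Z\in B)$.
\end{lem}

\begin{proof}
Let $I_L$ be the set of sites joined to $\partial\La_L$ by an $X$-occupied path in $\La_L$. Let $D\subset\La_L$ consist of $\partial\La_L$, $I_L$ and the neighbours of $I_L$. These are the sites examined when $I_L$ is explored from the boundary. So, given $D$, the $X_v$ with $v\notin D$ are still independent with parameter $p$. Moreover, the $X$-occupied sites of $D$ are exactly those of $I_L$. Hence, with $X'$ an independent copy of $X$, the configurations
\[
\max\bigl(X_v\one_{\{v\notin I_L\}},Y_v\bigr)
\quad\text{and}\quad
\max\bigl(X'_v\one_{\{v\notin D\}},Y_v\bigr),\qquad v\in\La_L,
\]
have the same law. Since $D$ increases with $X$, the second is an increasing function of $(1-X,X',Y)$. By (A), both satisfy the required inequality. As $L\to\infty$, the first converges to $Z$ at every site.
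\end{proof}

\section{An RSW-type result}\label{rsw}

Let $R_n=[-5n,5n]\times[-4n,5n]$, a rectangle of width $10n$ and height $9n$. Let $F_n$ be the event that $R_n$ has no occupied horizontal crossing.

\begin{prop}\label{cross}
If $\theta(p,\de)>0$, then $\liminf_{n\to\infty}P(F_n)=0$.
\end{prop}

\begin{proof}
We have $\de>0$, since all clusters of $Z$ are finite when $\de=0$. Fix $\ep\in(0,1)$. By ergodicity $Z$ has an infinite cluster almost surely, so we can fix $m\ge1$ with $P(\La_m\not\lra\infty)\le\ep^{24}$.

\medskip\noindent
\emph{Step 1: where the paths end.}
For $n>m$ and $J\subset\Z$, let $u_n(J)$ be the probability that no occupied path in $\La_n$ joins $\La_m$ to $\{n\}\times J$. By symmetry and Lemma \ref{fkg},
\begin{equation}\label{mult}
u_n(-J)=u_n(J),\qquad u_n(J\cup J')\ge u_n(J)\,u_n(J').
\end{equation}
The same lemma, applied to the four sides of $\La_n$, gives $u_n([-n,n])^4\le P(\La_m\not\lra\infty)$. Thus
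\begin{equation}\label{side}
u_n([-n,n])\le\ep^6.
\end{equation}
Let $a_n\in[0,n]$ be the least integer with $u_n([-a_n,a_n])\le\ep^4$. Then $u_n((-a_n,a_n))>\ep^4$; this also holds if $a_n=0$, as $u_n(\emptyset)=1$. Splitting $[-n,n]$ at $\pm a_n$, we get from \eqref{mult} and \eqref{side} that $\ep^4u_n([a_n,n])^2\le\ep^6$. That is,
\begin{equation}\label{outer}
u_n([a_n,n])\le\ep.
\end{equation}

\medskip\noindent
\emph{Step 2: choice of scale.}
There are arbitrarily large $n$ with $2a_{3n}+1\le4(2a_n+1)$. Otherwise $2a_n+1$ would grow at least like $4^k$ along a sequence $n=3^kn_0$, contrary to $a_n\le n$. Take such an $n\ge3m$. Then $[-a_{3n},a_{3n}]$ is covered by four translates of $[-a_n,a_n]$ with centres in $[-3n,3n]$. By \eqref{mult} and the definition of $a_{3n}$, one of these centres $c$ satisfies
\begin{equation}\label{inner}
u_{3n}([c-a_n,c+a_n])\le\ep.
\end{equation}

\medskip\noindent
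\emph{Step 3: gluing.}
Consider the three squares
\[
Q_-=(-2n,0)+\La_{3n},\qquad Q_0=(0,c)+\La_n,\qquad Q_+=(2n,0)+\La_{3n}.
\]
They lie in $[-5n,5n]\times[-4n,4n]$. The right sides of $Q_-$ and $Q_0$ are on the line $x=n$, and the left sides of $Q_+$ and $Q_0$ are on the line $x=-n$. The \emph{core} of a square is the translate of $\La_m$ with the same centre. Let $S$ be the union of the three cores. We ask for eight occupied paths, each staying in its square and starting in the core of that square:
\begin{itemize}
\item in $Q_-$, one to the left side and one to $\{n\}\times[c-a_n,c+a_n]$;
\item in $Q_+$, one to the right side and one to $\{-n\}\times[c-a_n,c+a_n]$;
\item in $Q_0$, one to each of the four segments $\{\pm n\}\times[c+a_n,c+n]$ and $\{\pm n\}\times[c-n,c-a_n]$.
\end{itemize}
By \eqref{side}--\eqref{inner} and symmetry, they all exist with probability at least $1-8\ep$.

Suppose they do, and make all sites of $S$ occupied. The core of $Q_0$ and its four paths then form a connected occupied set $G\subset Q_0$. Also, $Q_-$ contains an occupied path $\pi$ from the line $x=-5n$ to $\{n\}\times[c-a_n,c+a_n]$. Since $\pi$ stays in $\{x\le n\}$, its last entrance to $Q_0$ is on the left, top or bottom side. From there it runs inside $Q_0$ to the right side, and ends between the endpoints of the two right-hand paths of $G$ (or at one of them). By planarity, $\pi$ meets $G$. In the same way, $G$ is joined within $Q_+$ to the line $x=5n$.

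So, with probability at least $1-8\ep$, the configuration $\max(Z,\one_S)$ has an occupied horizontal crossing of $[-5n,5n]\times[-4n,4n]$.

\medskip\noindent
\emph{Step 4: averaging.}
Let $K=\lfloor n/(3m)\rfloor$. For $1\le j\le K$, let $S_j=S+(0,3mj)$, and let $E_j$ be the event that $Y\equiv1$ on $S_j$. Given $E_j$, the configuration $Z$ has the unconditional law of $\max(Z,\one_{S_j})$. The rectangle of Step 3, shifted upwards by $3mj\le n$, stays in $R_n$. Hence
\[
P(F_n\mid E_j)\le8\ep .
\]
The three cores occupy disjoint sets of columns, and each has $2m+1\le3m$ rows, so the $S_j$ are disjoint. The number $N$ of events $E_j$ that occur is therefore binomial with parameters $K$ and $q=\de^{3(2m+1)^2}>0$. We have $E[N\one_{F_n}]\le8\ep Kq$, and so, by Chebyshev's inequality,
\[
P(F_n)\le P\Bigl(N<\frac{Kq}2\Bigr)+\frac{2}{Kq}\,E[N\one_{F_n}]\le\frac4{Kq}+16\ep.
\]
Since $q$ does not depend on $n$, and $n$ can be arbitrarily large, $\liminf_nP(F_n)\le16\ep$. As $\ep$ was arbitrary, the proof is complete.
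\end{proof}

\section{A finite-size criterion}\label{fsc}

Put $Z^{(n)}_v=1$ if $Y_v=1$, or if $X_v=1$ and no $X$-occupied path joins $v$ to $v+\partial\La_n$. Otherwise put $Z^{(n)}_v=0$. Then
\[
Y\le Z^{(n)}\le Z,
\]
and $Z^{(n)}_v$ depends only on $X$ and $Y$ in $v+\La_n$. Let $h_n(p,\de)$ be the probability that $R_n$ has no $Z^{(n)}$-occupied horizontal crossing. It is a polynomial in $p$ and $\de$.

\begin{thm}\label{crit}
\begin{itemize}
\item[(i)] If $p\ne p_c$ and $\theta(p,\de)>0$, then $\inf_nh_n(p,\de)=0$.
\item[(ii)] For each $\ep>0$ there is an $\alpha>0$ such that, for all $n$, $p$ and $\de$,
\[
h_n(p,\de)<\alpha\quad\Longrightarrow\quad\theta(p,\de)\ge\theta_{10n}(p,\de)-\ep.
\]
\end{itemize}
\end{thm}

\begin{proof}
(i) If $Z^{(n)}_v\ne Z_v$, then the $X$-occupied cluster of $v$ is finite and meets $v+\partial\La_n$. By (C) and a union bound, $Z^{(n)}=Z$ throughout $R_n$ with probability tending to $1$. Now apply Proposition \ref{cross}.

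\medskip\noindent
(ii) A \emph{brick} is a $10n\times9n$ or $9n\times10n$ rectangle with corners in $n\Z^2$. It is \emph{broken} if a $Z^{(n)}$-vacant $*$-path inside it joins its two long sides. By (D) and symmetry, this has probability $h_n=h_n(p,\de)$. Call $x\in\Z^2$ \emph{bad} if one of the $264$ bricks contained in $nx+\La_{10n}$ is broken. This event has probability at most $264h_n$, and depends only on $X$ and $Y$ in $nx+\La_{11n}$. Such events are thus independent for sites in the same class of $\Z^2/23\Z^2$. Among any $r$ distinct sites, at least $r/23^2$ lie in one class. So, if $264h_n\le1$,
\begin{equation}\label{bad}
P(r\text{ given sites are all bad})\le(264h_n)^{r/529}.
\end{equation}

Suppose that the $Z$-occupied cluster of $O$ is finite and meets $\partial\La_{10n}$. By (D) it is surrounded by a $Z$-vacant $*$-circuit $\gamma$, which is also $Z^{(n)}$-vacant. For $v=(v_1,v_2)$ write $\bar v=(\lfloor v_1/n\rfloor,\lfloor v_2/n\rfloor)$.

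\medskip\noindent
\textbf{Claim.} \emph{For every $v\in\gamma$, the site $\bar v$ is bad.}

\medskip\noindent
Walk along $\gamma$ from $v$. Stop as soon as one of the two coordinate projections of the part walked contains ten multiples of $n$. This does happen, because $\gamma$ surrounds $O$ and a site of $\partial\La_{10n}$. One step earlier, each projection was an interval containing at most nine multiples of $n$, and so lay strictly between $jn$ and $(j+10)n$ for some integer $j$. The whole part walked therefore lies in a $10n\times10n$ square with corners in $n\Z^2$. By the stopping rule, it crosses a brick in this square from one long side to the other. The square contains $v$, so it lies in $n\bar v+\La_{10n}$. This proves the Claim.

\medskip
The set $\{\bar v:v\in\gamma\}$ is $*$-connected. Since $\gamma$ surrounds $O$, this set contains a site $(k,0)$ with $k\ge0$, and a site with negative first coordinate. Hence there is a self-avoiding $*$-path of $k+1$ bad sites starting at $(k,0)$. There are at most $8^k$ possible such paths, and \eqref{bad} gives
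\[
\theta_{10n}(p,\de)-\theta(p,\de)\le\sum_{k\ge0}8^k(264h_n)^{(k+1)/529}.
\]
The right-hand side depends only on $h_n$, and tends to $0$ with it.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

\begin{proof}
By Lemma \ref{cont} each $\theta_n$ is continuous, so $\theta=\inf_n\theta_n$ is upper semicontinuous on $[0,1]^2$. It remains to prove lower semicontinuity at a point $(p,\de)\notin\{p_c\}\times(0,p_c]$. This is trivial if $\theta(p,\de)=0$, so let $\theta(p,\de)>0$. In particular $\de>0$.

We have $\inf_nh_n(p,\de)=0$. For $p\ne p_c$ this is Theorem \ref{crit}(i). For $p=p_c$ we have $\de>p_c$, so $\theta(0,\de)=\theta(\de)>0$ and (i) applies at $(0,\de)$. This suffices, since $Z^{(n)}\ge Y$ gives $h_n(p_c,\de)\le h_n(0,\de)$.

Let $\ep>0$, take $\alpha$ as in Theorem \ref{crit}(ii), and fix $n$ with $h_n(p,\de)<\alpha$. As $h_n$ is a polynomial, $h_n<\alpha$ on a neighbourhood of $(p,\de)$. On that neighbourhood $\theta\ge\theta_{10n}-\ep$. By the continuity of $\theta_{10n}$,
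\[
\liminf_{(p',\de')\to(p,\de)}\theta(p',\de')\ge\theta_{10n}(p,\de)-\ep\ge\theta(p,\de)-\ep.
\]
Letting $\ep\downarrow0$ completes the proof.
\end{proof}

\begin{rem}
Proposition \ref{cross} and Theorem \ref{crit}(ii) hold for all parameter values. The condition $p\ne p_c$ enters only through (C), when $Z$ is replaced by $Z^{(n)}$ in Theorem \ref{crit}(i). It cannot be dropped there: the argument above would then give continuity at $(p_c,\de)$ for every $\de$, contrary to \cite{KMS}.
\end{rem}

\end{document}
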